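# A short proof of the spectral theorem for oblique transmission conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Behrndt, Holzmann and Stenzel on the planar Laplacian with oblique transmission conditions. Self-adjointness, the Birman–Schwinger principle and the resolvent formula come from solving one $2\times2$ system with constant coefficients. The eigenvalue asymptotics come from one kernel estimate, which compares chords of the curve with arcs. The same estimate gives a remainder bound valid for all eigenvalues and all negative couplings, and a Weyl law.

## 1. The theorem and previous work

Let $\Omega_+\subset\mathbb R^2$ be a bounded, simply connected $C^\infty$ domain with boundary $\Sigma$ of length $\ell$ and outer unit normal $\nu$. Put $\Omega_-=\mathbb R^2\setminus\overline{\Omega_+}$ and $N=\nu_1+i\nu_2$. For $f=f_+\oplus f_-$ in $\mathcal H:=H^1(\Omega_+)\oplus H^1(\Omega_-)$, let $[f]=f_+|_\Sigma-f_-|_\Sigma$. Let $\gamma:H^1(\mathbb R^2)\to L^2(\Sigma)$ be the trace, and let $\partial_{\bar z}=\frac12(\partial_1+i\partial_2)$. For $\alpha\in\mathbb R$ define

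$$
\begin{aligned}
T_\alpha f&=(-\Delta f_+)\oplus(-\Delta f_-),\\
\operatorname{dom}T_\alpha&=\big\{f\in\mathcal H:\ v:=\partial_{\bar z}f_+\oplus\partial_{\bar z}f_-\in H^1(\mathbb R^2),\ \ N[f]=-2\alpha\,\gamma v\big\}.
\end{aligned}
$$

For $\lambda\in\mathbb C\setminus[0,\infty)$ choose $\operatorname{Im}\sqrt\lambda>0$. With the modified Bessel functions $K_0,K_1$, put

$$
G_\lambda(x)=\frac1{2\pi}K_0(-i\sqrt\lambda|x|),\qquad
L_\lambda(x)=\frac{\sqrt\lambda}{2\pi}K_1(-i\sqrt\lambda|x|)\frac{x_1-ix_2}{|x|}.
$$

Let $S(\lambda):L^2(\Sigma)\to L^2(\Sigma)$ and $\Psi_\lambda:L^2(\Sigma)\to L^2(\mathbb R^2)$ be the integral operators with kernels $G_\lambda(x-y)$ and $L_\lambda(x-y)$, respectively.

**Theorem** (Behrndt–Holzmann–Stenzel [1, Theorem 1.1]). *For every $\alpha\in\mathbb R$, the operator $T_\alpha$ is self-adjoint in $L^2(\mathbb R^2)$ and $\sigma_{\rm ess}(T_\alpha)=[0,\infty)$. Moreover:*

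**(i)** *If $\alpha\ge0$, then $T_\alpha\ge0$ and $\sigma_{\rm disc}(T_\alpha)=\emptyset$.*

**(ii)** *If $\alpha<0$, then $\sigma_{\rm disc}(T_\alpha)$ is infinite, is unbounded from below, and does not accumulate at $0$. List the discrete eigenvalues with multiplicity as $\lambda_1\ge\lambda_2\ge\cdots$. Then for each fixed $n$,*
$$\lambda_n=-\frac4{\alpha^2}+O(1)\qquad(\alpha\to0^-).$$

**(iii)** *For $\lambda\in\mathbb C\setminus[0,\infty)$, one has $\lambda\in\sigma_{\rm p}(T_\alpha)$ if and only if $1\in\sigma_{\rm p}(\alpha\lambda S(\lambda))$.*

**(iv)** *For $\lambda\in\rho(T_\alpha)=\mathbb C\setminus([0,\infty)\cup\sigma_{\rm p}(T_\alpha))$, the operator $I-\alpha\lambda S(\lambda)$ is boundedly invertible in $L^2(\Sigma)$, and*
$$(T_\alpha-\lambda)^{-1}=(-\Delta-\lambda)^{-1}+\alpha\Psi_\lambda\big(I-\alpha\lambda S(\lambda)\big)^{-1}\Psi_{\bar\lambda}^*.$$

### Previous proofs

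The proof in [1] obtains self-adjointness, (iii) and (iv) from the jump relations and piecewise $H^2$ regularity of the single layer potential, together with the smoothing property of $S(\lambda)$. For (ii) it also uses:

- the analytic Fredholm theorem;
- a norm bound for $S(\lambda)$ due to Galkowski and Smith [5];
- the spectral theory of $\delta$-interactions, including the strong coupling expansion of Exner and Yoshitomi [4], which supplies the asymptotics.

Benhellal, Camarasa and Pankrashkin [2] adapt this scheme to Lipschitz curves, with a larger operator domain. They prove that $-\lambda_n$ is of order $\alpha^{-2}$, again through $\delta$-interactions, and show that the expansion in (ii) can fail for non-smooth curves. Heriban et al. [3] treat non-local variants using a generalized boundary triple. I know of no earlier proof of the expansion in (ii) that avoids [4].

### What is new

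The proof below uses none of these tools and no result from [1–3]. Two arguments replace them.

1. The whole definition of $T_\alpha$, including the regularity on each side of $\Sigma$, is equivalent to a first-order system on $\mathbb R^2$. This system can be solved by elimination (Section 3).
2. The operator $S(-k^2)$ differs by $O(k^{-3})$ in norm from a convolution operator with explicit eigenvalues (Section 4).

The proof also sharpens (ii). Put $p_n=\frac{2\pi}{\ell}\lfloor n/2\rfloor$.

**Addendum.** *There is a constant $C$, depending only on $\Sigma$, such that for all $\alpha<0$ and all $n\ge1$,*
$$-C-p_n^2\le\lambda_n+\frac4{\alpha^2}\le C.\tag{1}$$
*For fixed $\alpha<0$, one has $\lambda_n\sim-\dfrac{2\pi n}{|\alpha|\ell}$ as $n\to\infty$.*

### Ideas taken from elsewhere

The identities (3) and (6) below appear in [1]. So does the plan of concluding with the Fredholm alternative, Weyl's theorem and monotone eigenvalue branches. Factorizations through the trace are standard for singular interactions; see [8]. The jump formula (4) is used in a uniqueness step of [2]. The distributional first-order formulation is in the spirit of the treatment of Dirac shell interactions in [7]. Comparing $K_0(k\cdot\text{chord})$ with $K_0(k\cdot\text{arc})$ is an idea of Exner and Ichinose [6], who used it to find bound states for infinite curves.

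## 2. Standard facts

We use the Fredholm alternative, the max–min principle for compact operators, and Weyl's theorem that self-adjoint operators with compact resolvent difference have the same essential spectrum [11]. We also use the following textbook facts; see [9] and [10, §§9.6–9.7]. Function spaces are over $\mathbb R^2$ unless otherwise indicated.

**(a)** The trace $\gamma:H^1\to L^2(\Sigma)$ is compact. Its dual $\gamma':L^2(\Sigma)\to H^{-1}$ sends $\varphi$ to the measure $\varphi\,d\sigma$, where $d\sigma$ is arc length. In particular, $\gamma'$ is injective.

**(b)** For $\lambda\notin[0,\infty)$, the operator $R_\lambda=(-\Delta-\lambda)^{-1}:H^s\to H^{s+2}$ is the Fourier multiplier $(|\xi|^2-\lambda)^{-1}$. It acts as convolution with $G_\lambda\in W^{1,1}$.

**(c)** One has $K_0'=-K_1$. On $(0,\infty)$, both $K_0$ and $K_1$ are positive and decreasing, and they decay exponentially. At $0$, $K_0$ has a logarithmic singularity and $K_1(r)=O(1/r)$. Finally,
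$$\frac1\pi\int_{\mathbb R}K_0(k|t|)e^{ipt}\,dt=\frac1{\sqrt{k^2+p^2}}\qquad(k>0,\ p\in\mathbb R).\tag{2}$$

Let
$$D=-i(\partial_1+i\partial_2)=-2i\partial_{\bar z},\qquad D^*=-i(\partial_1-i\partial_2)$$
act on distributions on the whole plane. Their symbols are $\xi_1\pm i\xi_2$. Hence they commute with $R_\lambda$, and $D^*D=DD^*=-\Delta$. We have
$$S(\lambda)=\gamma R_\lambda\gamma',\qquad\Psi_\lambda=D^*R_\lambda\gamma',\qquad\Psi_{\bar\lambda}^*=\gamma R_\lambda D.\tag{3}$$

Indeed, $R_\lambda\gamma'\varphi=G_\lambda*(\varphi\,d\sigma)$. Since the singularity of $G_\lambda$ is logarithmic, this function is continuous when $\varphi$ is bounded, and $S(\lambda)$ has a square integrable kernel. This gives the first identity for bounded $\varphi$, and then for all $\varphi$ by density. The second follows from $D^*G_\lambda=L_\lambda$, and the third follows by taking adjoints. By (a) and (b), all three operators are compact.

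## 3. Proof of everything except (ii)

For $f\in\mathcal H$, let $\{Df\}=Df_+\oplus Df_-\in L^2$ be the piecewise derivative. The divergence theorem gives
$$Df=\{Df\}+\gamma'(iN[f]).\tag{4}$$

**Lemma 1.** *A function $f\in L^2$ belongs to $\operatorname{dom}T_\alpha$ if and only if there is $u\in H^1$ with*
$$Df=u+\alpha\gamma'\gamma u.\tag{5}$$
*In that case $u=\{Df\}$ and $T_\alpha f=D^*u$.*

*Proof.* By definition, $f\in\operatorname{dom}T_\alpha$ means that
$$f\in\mathcal H,\qquad u:=\{Df\}\in H^1,\qquad iN[f]=\alpha\gamma u.$$
For such $f$ we have $T_\alpha f=D^*u$, and (4) gives (5).

Conversely, assume (5). Choose $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi|_\Sigma=\overline N$, and put $w=(-i\alpha\chi u)|_{\Omega_+}\oplus0\in\mathcal H$. Then $iN[w]=\alpha\gamma u$, so by (4) and (5),
$$D(f-w)=u-\{Dw\}\in L^2.$$
The symbol of $D$ has modulus $|\xi|$, so $f-w\in H^1$. Thus $f\in\mathcal H$ and $iN[f]=iN[w]=\alpha\gamma u$. Restricting (5) to $\Omega_\pm$ gives $\{Df\}=u$. ∎

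The domain of $T_\alpha$ contains $C_c^\infty(\mathbb R^2\setminus\Sigma)$, so it is dense. By Lemma 1, for $f\in\operatorname{dom}T_\alpha$,
$$(T_\alpha f,f)=(D^*u,f)=\langle u,Df\rangle_{H^1,H^{-1}}=\|u\|^2+\alpha\|\gamma u\|_{L^2(\Sigma)}^2.\tag{6}$$
Hence $T_\alpha$ is symmetric, and it is nonnegative if $\alpha\ge0$.

**Lemma 2.** *Let $\lambda\notin[0,\infty)$ and $h\in L^2$. The map $\varphi\mapsto f=R_\lambda h+\alpha\Psi_\lambda\varphi$ is a bijection from the set of solutions $\varphi\in L^2(\Sigma)$ of*
$$(I-\alpha\lambda S(\lambda))\varphi=\Psi_{\bar\lambda}^*h\tag{7}$$
*onto the set of solutions $f\in\operatorname{dom}T_\alpha$ of $(T_\alpha-\lambda)f=h$.*

*Proof.* For a given $\varphi\in L^2(\Sigma)$, consider the system
$$Df-u=\alpha\gamma'\varphi,\qquad D^*u-\lambda f=h\tag{8}$$
for $(f,u)\in L^2\times H^1$. Eliminating either unknown by means of $D^*D=DD^*=-\Delta$ gives
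$$f=R_\lambda(h+\alpha D^*\gamma'\varphi),\qquad u=R_\lambda(Dh+\alpha\lambda\gamma'\varphi).$$
This pair lies in $L^2\times H^1$, and substitution shows that it solves (8). So (8) has exactly one solution. By (3), it satisfies
$$f=R_\lambda h+\alpha\Psi_\lambda\varphi,\qquad\gamma u=\Psi_{\bar\lambda}^*h+\alpha\lambda S(\lambda)\varphi.$$
Thus (7) says precisely that $\varphi=\gamma u$.

By Lemma 1, $f$ lies in $\operatorname{dom}T_\alpha$ and solves $(T_\alpha-\lambda)f=h$ if and only if (8) holds for some $u\in H^1$ with $\varphi=\gamma u$. So the map is well defined and onto. It is injective because $\varphi=\gamma\{Df\}$. ∎

Taking $h=0$ proves **(iii)**, with multiplicities:
$$\dim\ker(T_\alpha-\lambda)=\dim\ker(I-\alpha\lambda S(\lambda)).\tag{9}$$

Now let $\lambda\notin[0,\infty)\cup\sigma_{\rm p}(T_\alpha)$. By (9) and the Fredholm alternative, $I-\alpha\lambda S(\lambda)$ is boundedly invertible. By Lemma 2, $T_\alpha-\lambda$ is then bijective, and its inverse is the bounded operator displayed in (iv). This applies to $\lambda=\pm i$ because $T_\alpha$ is symmetric. Hence $T_\alpha$ is self-adjoint.

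The resolvent formula shows that $(T_\alpha-i)^{-1}-R_i$ is compact, so $\sigma_{\rm ess}(T_\alpha)=[0,\infty)$ by Weyl's theorem. This identifies $\rho(T_\alpha)$ and completes **(iv)**. Together with (6), it also proves **(i)**.

## 4. Proof of (ii) and of the Addendum

For $k>0$ put $A_k=2k^2S(-k^2)$. By (3), with the unitary Fourier transform,
$$(A_k\varphi,\varphi)=\int_{\mathbb R^2}\frac{2k^2}{k^2+|\xi|^2}\,\big|\widehat{\gamma'\varphi}(\xi)\big|^2\,d\xi.$$
Since $\gamma'$ is injective, for $\varphi\ne0$ and $0<k<k'$ we get
$$0<(A_k\varphi,\varphi)<(A_{k'}\varphi,\varphi)\le(k'/k)^2(A_k\varphi,\varphi).$$
So the compact operator $A_k$ has eigenvalues $a_1(k)\ge a_2(k)\ge\dots>0$ tending to $0$. They are given by
$$a_n(k)=\max_{\dim V=n}\ \min_{\varphi\in V,\ \|\varphi\|=1}(A_k\varphi,\varphi).$$
Both extrema are attained, so $a_n(k)<a_n(k')\le(k'/k)^2a_n(k)$. Therefore *each $a_n$ is strictly increasing and continuous*.

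**Lemma 3.** *There are $c,M>0$, depending only on $\Sigma$, such that for all $k>0$ and $n\ge1$,*
$$a_n(k)\le\frac kc,\qquad\left|a_n(k)-\frac{k^2}{\sqrt{k^2+p_n^2}}\right|\le\frac Mk.$$

*Proof.* Let $\Gamma:\mathbb R/\ell\mathbb Z\to\Sigma$ be an arc length parametrization, and let $\kappa=\max|\Gamma''|$. For $|t|\le\ell/2$, the chord length $d=d(s,t)=|\Gamma(s+t)-\Gamma(s)|$ satisfies
$$0\le|t|-d\le\frac{\kappa^2|t|^3}6,\qquad d\ge c|t|\tag{10}$$
for some $c>0$. Here $d\le|t|$ is clear, and the cubic bound follows by integrating
$$\Gamma'(s+\tau)\cdot\Gamma'(s)=1-\tfrac12|\Gamma'(s+\tau)-\Gamma'(s)|^2\ge1-\tfrac12\kappa^2\tau^2$$
over $\tau$ between $0$ and $t$. The cubic bound gives $d\ge|t|/2$ for small $|t|$. For the remaining $t$, the bound $d\ge c|t|$ follows from compactness and the injectivity of $\Gamma$.

Identify $L^2(\Sigma)$ with $L^2(\mathbb R/\ell\mathbb Z)$. We compare $A_k$ with a convolution operator $B_k$:
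$$
\begin{aligned}
A_k\varphi(s)&=\frac{k^2}\pi\int_{|t|\le\ell/2}K_0(k\,d(s,t))\,\varphi(s+t)\,dt,\\
B_k\varphi(s)&:=\frac{k^2}\pi\int_{\mathbb R}K_0(k|t|)\,\varphi(s+t)\,dt.
\end{aligned}
$$
By (2), $B_k$ is diagonal in the Fourier basis $e^{ips}$, $p\in\frac{2\pi}\ell\mathbb Z$. Its eigenvalues, in non-increasing order, are $k^2/\sqrt{k^2+p_n^2}$.

By Minkowski's inequality, an operator $\varphi\mapsto\int_{\mathbb R}q(\cdot,t)\varphi(\cdot+t)\,dt$ has norm at most $\int_{\mathbb R}\sup_s|q(s,t)|\,dt$. With (10) and (2), this gives the first claim:
$$\|A_k\|\le\frac{k^2}\pi\int_{\mathbb R}K_0(ck|t|)\,dt=\frac kc.$$

To estimate $A_k-B_k$, write $r=k|t|$. For $0<|t|\le\ell/2$, the mean value theorem and (10) give
$$k^2\big|K_0(kd)-K_0(k|t|)\big|\le k^3(|t|-d)K_1(ck|t|)\le\frac{\kappa^2}6\,r^3K_1(cr).$$
For $|t|>\ell/2$ we have $k^2K_0(k|t|)\le4\ell^{-2}r^2K_0(r)$. Integrating in $t$, we obtain
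$$\|A_k-B_k\|\le\frac1k\cdot\frac2\pi\int_0^\infty\Big(\frac{\kappa^2}6r^3K_1(cr)+\frac4{\ell^2}r^2K_0(r)\Big)\,dr=:\frac Mk,$$
where $M<\infty$ by (c). By the max–min principle, the $n$-th eigenvalues of $A_k$ and $B_k$ differ by at most $M/k$. ∎

**The discrete spectrum.** Let $\alpha<0$ and $b=2/|\alpha|$. For $\lambda=-k^2$ we have $\alpha\lambda S(\lambda)=A_k/b$, so (9) reads
$$\dim\ker(T_\alpha+k^2)=\#\{n:a_n(k)=b\}.$$
By Lemma 3, $a_n(k)\to0$ as $k\to0$, and $a_n(k)\to\infty$ as $k\to\infty$. Hence there is exactly one $k_n>0$ with $a_n(k_n)=b$.

Since $a_{n+1}\le a_n$, we have $k_{n+1}\ge k_n$. For any fixed $k$ and all large $n$, we have $a_n(k)<b$ and hence $k_n>k$. So $k_n\to\infty$. The discrete eigenvalues of $T_\alpha$, with multiplicity, are therefore exactly the numbers $\lambda_n=-k_n^2$, and
$$0>\lambda_1\ge\lambda_2\ge\cdots\to-\infty.$$
This proves the qualitative assertions of (ii).

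**The asymptotics.** Put $b_n=k_n^2/\sqrt{k_n^2+p_n^2}$, so that $b_n\le k_n$. Lemma 3 at $k=k_n$ gives
$$|b-b_n|\le M/k_n,\qquad b+b_n\le(1+c^{-1})k_n.$$
Multiplying these yields $|b^2-b_n^2|\le C:=M(1+c^{-1})$. Moreover,
$$\lambda_n+\frac4{\alpha^2}=b^2-k_n^2=(b^2-b_n^2)-\frac{k_n^2\,p_n^2}{k_n^2+p_n^2}.$$
The last fraction lies in $[0,p_n^2]$. This proves (1), and in particular the expansion in **(ii)**. The Theorem is proved.

Finally, fix $\alpha<0$ and let $n\to\infty$. Then $k_n\to\infty$, so $b_n\to b$ and
$$p_n^2/\lambda_n^2=b_n^{-2}-k_n^{-2}\to b^{-2}.$$
Thus $\lambda_n\sim-bp_n\sim-2\pi n/(|\alpha|\ell)$, which completes the Addendum. ∎

**Remark.** The proof only needs $\chi$ and $\Gamma'$ to be Lipschitz, with $\kappa$ the Lipschitz constant of $\Gamma'$. Hence the Theorem and the Addendum hold, with the same operator domain, for every simple closed $C^{1,1}$ curve.

## References

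1. J. Behrndt, M. Holzmann, G. Stenzel, *Schrödinger operators with oblique transmission conditions in $\mathbb R^2$*, Comm. Math. Phys. 401 (2023), 3149–3167; arXiv:2207.01998.
2. B. Benhellal, M. Camarasa, K. Pankrashkin, *On Schrödinger operators with oblique transmission conditions on non-smooth curves*, Integral Equations Operator Theory 97 (2025), article 22; arXiv:2408.09813.
3. L. Heriban, M. Holzmann, C. Stelzer-Landauer, G. Stenzel, M. Tušek, *Two-dimensional Schrödinger operators with non-local singular potentials*, arXiv:2410.10448.
4. P. Exner, K. Yoshitomi, *Asymptotics of eigenvalues of the Schrödinger operator with a strong $\delta$-interaction on a loop*, J. Geom. Phys. 41 (2002), 344–358.
5. J. Galkowski, H. F. Smith, *Restriction bounds for the free resolvent and resonances in lossy scattering*, Int. Math. Res. Not. (2015), 7473–7509.
6. P. Exner, T. Ichinose, *Geometrically induced spectrum in curved leaky wires*, J. Phys. A 34 (2001), 1439–1450.
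7. N. Arrizabalaga, A. Mas, L. Vega, *Shell interactions for Dirac operators*, J. Math. Pures Appl. 102 (2014), 617–639.
8. J. F. Brasche, P. Exner, Yu. A. Kuperin, P. Šeba, *Schrödinger operators with singular interactions*, J. Math. Anal. Appl. 184 (1994), 112–139.
9. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
10. M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.
11. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and IV, Academic Press, 1972 and 1978.
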